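\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Free Left Distributive Algebras and Their Canonical Extension
without Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cramer, Ho, Miller Edwards and Trang derived two theorems about left distributive
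algebras (LDAs) from an elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$. The
first says that free LDAs of different finite ranks are $\Sigma_1$-equivalent but not
$\Sigma_2$-equivalent. The second says that a certain extension $\Ccal_1$ of the
monogenerated free LDA is universal and homogeneous, and that its left multiplications
are elementary.

We give direct algebraic proofs of both theorems in ZFC, which answers a question of
those authors. The first reduces to a computation in a free group. The second reduces
to the identity $u(vx)=(uvu)(uvx)$.
\end{abstract}

\section{Introduction}

A left distributive algebra (LDA) is a set with a binary operation satisfying
$a(bc)=(ab)(ac)$. Several basic facts about free LDAs were first found through set
theory. Laver \cite{Laver92} showed that a nontrivial elementary embedding
$V_\lambda\to V_\lambda$ generates a copy of the free LDA $\Acal$ on one generator, and
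he used it to order $\Acal$ and to solve the word problem. Dehornoy \cite{Deh94} removed
the large cardinal from these applications by realizing $\Acal$ in the braid group, and
Larue \cite{Larue94} shortened the argument by letting braids act on a free group.

Recently Cramer, Ho, Miller Edwards and Trang \cite{CHMT} obtained two further theorems
from an elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$, and asked whether ZFC
suffices for them. We show that it does. The first theorem compares the free LDAs
$\Acal_n$ on different numbers of generators.

\begin{theorem*}[A]
If $1\le m<n\le\omega$, then $\Acal_m$ and $\Acal_n$ satisfy the same $\Sigma_1$
sentences, but not the same $\Sigma_2$ sentences.
\end{theorem*}

The proof in \cite{CHMT} rests on the free two-generated algebra of embeddings
constructed by Brooke-Taylor, Cramer and Miller Edwards \cite{BCM}, on the Laver--Steel
theorem, and on an approximation theorem of Laver \cite{Laver95}. We use none of these.
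Instead we write down homomorphisms $\Acal_n\to\Acal$ that are injective on a given
finite set. As in \cite{BCM}, Dehornoy's quadrichotomy reduces the task to separating
terms with a variable clash. The idea of recording variables by extra data in a braid
action goes back to Larue's thesis \cite{LarueThesis} and to Dehornoy's charged braids
\cite{DehCharged}. Those constructions enlarge the braid group, whereas here the data
must be carried by elements of $\Acal$ itself.

The second theorem concerns the direct limit $\Ccal_1$ of
$\Acal\to\Acal\to\cdots$, where each map sends the generator to its square. The
conditions on $S$ in part (4) are recalled in Definition \ref{def:rigid}.

\begin{theorem*}[B]
\leavevmode
\begin{enumerate}[(1)]
\item Every direct limit of an $\omega$-sequence of copies of $\Acal$ embeds into
$\Ccal_1$.
\item The automorphism group of $\Ccal_1$ is transitive, and $\Ccal_1$ is strongly
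$\omega$-homogeneous.
\item Every endomorphism of $\Ccal_1$ is elementary. In particular, so is each map
$c\mapsto ac$.
\item If $S$ is a countable, rigid, square-confluent and square-full set of rank-to-rank
embeddings, then $\gen S$ embeds into $\Ccal_1$. If $S$ contains infinitely many square
roots of one embedding, then $\gen S$ does not embed into $\Acal$.
\end{enumerate}
\end{theorem*}

In \cite{CHMT} this is proved by building towers of square roots of embeddings, keeping
track of their degrees of elementarity, and transferring them to $\Ccal_1$. We replace
that construction by one observation: if every element of an LDA is a square, then every
equation $t[y]=c$ in one unknown has a solution. Parts (1)--(3) then follow by
back-and-forth. For part (4) we also use the natural pullbacks of \cite{CHMT}, and we
prove what we need about them.

Section \ref{sec:background} states the classical results that we use. Section
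\ref{sec:solve} solves equations, Section \ref{sec:equiv} proves Theorem (A), and
Section \ref{sec:canonical} proves Theorem (B). Section \ref{sec:open} lists some
questions. Parts (1)--(3) of Theorem (B) depend only on Theorem \ref{thm:dehornoy}(a)
and Sections \ref{sec:solve} and \ref{sec:C1}.

\section{Background}\label{sec:background}

\subsection{Free Left Distributive Algebras}

Products associate to the left, so $abc$ means $(ab)c$. The algebra $\Acal=\Acal_1$ is
free on $x$, and $\Acal_n$ is free on $x_1,\dots,x_n$. We write $t[c]$ for the value of a
term $t$ at $c$, and $\gen S$ for the subalgebra generated by $S$. Right powers are
defined by $a^{(0)}=a$ and $a^{(n+1)}=a^{(n)}a^{(n)}=a\,a^{(n)}$. If $bb=a$, then $b$ is
a \emph{square root} of $a$.

In any LDA, $a<_Lb$ means that $b=ac_1\cdots c_k$ for some $k\ge1$ and some
$c_1,\dots,c_k$. This relation is transitive and is preserved by homomorphisms. An LDA is
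\emph{irreflexive} if $a<_La$ never holds in it. It is \emph{locally monogenerated} if
each finite subset lies in a subalgebra of the form $\gen c$.

Two terms $u,v$ in $x_1,\dots,x_n$ form a \emph{clash} if they have the shape
\begin{equation}\label{eq:clash}
\begin{aligned}
u&=u_0c_1\cdots c_k, &\qquad u_0&=t_1(t_2(\cdots(t_dx_i))),\\
v&=v_0c'_1\cdots c'_l, & v_0&=t_1(t_2(\cdots(t_dx_{i'}))),
\end{aligned}
\end{equation}
where $i\ne i'$ and $d,k,l\ge0$.

\begin{theorem}[Dehornoy {\cite{Deh94}, \cite[Chapter V]{Deh00}}]\label{thm:dehornoy}
\leavevmode
\begin{enumerate}[(a)]
\item The relation $<_L$ is a strict linear order on $\Acal$. Consequently, if $c$ lies
in an irreflexive LDA, then $x\mapsto c$ defines an isomorphism $\Acal\to\gen c$.
\item Two distinct elements of $\Acal_n$ are either comparable under $<_L$ or represented
by terms that form a clash.
\end{enumerate}
\end{theorem}

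\subsection{Braids and Free Groups}

Let $F$ be the free group on $g_1,g_2,\dots$, and let $s$ be its endomorphism
$g_i\mapsto g_{i+1}$. Put $P_m=g_1\cdots g_m$, with $P_0=1$. Juxtaposition of
endomorphisms denotes composition.

The braid group $B_\infty$ acts on $F$ by Artin's rule: $\sigma_i$ sends $g_i$ to
$g_ig_{i+1}g_i^{-1}$, sends $g_{i+1}$ to $g_i$, and fixes the other generators. Each braid
fixes $g_m$ and $P_m$ for all large $m$. The shift
$\sh\colon\sigma_i\mapsto\sigma_{i+1}$ satisfies $\sh(\beta)(g_1)=g_1$ and
$\sh(\beta)s=s\beta$. Also $\sigma_1s^2=s^2$.

\begin{theorem}[Dehornoy \cite{Deh94}, Larue \cite{Larue94}]\label{thm:larue}
The operation $\beta\triangleright\gamma=\beta\sh(\gamma)\sigma_1\sh(\beta)^{-1}$ on
$B_\infty$ is left distributive. If $\beta<_L\gamma$ for this operation, then
$\beta(g_1)\ne\gamma(g_1)$.
\end{theorem}

The second assertion is Larue's lemma that a braid written with $\sigma_1$ but without
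$\sigma_1^{-1}$ moves $g_1$, applied to $\beta^{-1}\gamma$. See also
\cite[Section 3.1]{DehShelf}.

Let $w\mapsto\beta_w$ be the homomorphism $\Acal\to(B_\infty,\triangleright)$ with
$\beta_x=1$, and put
\[
\kappa_w=\beta_w(g_1)\in F,\qquad j_w=\beta_ws\in\operatorname{End}(F).
\]
Thus $\kappa_x=g_1$ and $j_x=s$.

\begin{lemma}\label{lem:rep}
Let $u,v,w\in\Acal$ and $L\ge0$.
\begin{enumerate}[(a)]
\item $\kappa_{uv}=\kappa_u\,j_u(\kappa_v)\,\kappa_u^{-1}$, \quad
$j_{uv}(\kappa_u)=\kappa_u$, \quad and \quad $j_{uv}j_u=j_uj_v$.
\item $F$ is generated by $\kappa_w$ and $j_w(F)$, and
$j_w(P_m)=\kappa_w^{-1}P_{m+1}$ for all large $m$.
\item The map $w\mapsto\kappa_w$ is injective.
\item $\kappa_{x^{(L)}}=P_{L+1}P_L^{-1}$. The map $j_{x^{(L)}}$ fixes $g_i$ for $i\le L$
and sends $g_i$ to $g_{i+1}$ for $i>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from $\kappa_{uv}=\beta_u\sh(\beta_v)(g_1g_2g_1^{-1})$ and
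$j_{uv}=\beta_u\sh(\beta_v)\sigma_1s\beta_u^{-1}$. Part (b) is clear for $w=x$, and the
general case follows by applying $\beta_w$. Part (c) follows from Theorems
\ref{thm:dehornoy}(a) and \ref{thm:larue}. Part (d) follows from (a) by induction, since
$x^{(L+1)}=x\,x^{(L)}$.
\end{proof}

\subsection{Rank-to-Rank Embeddings}

This subsection is needed only for Theorem (B)(4), whose statement mentions embeddings.
Let $\Ecal_\lambda$ be the set of nontrivial elementary embeddings
$V_\lambda\to V_\lambda$, where $\lambda$ is a limit ordinal. For $k\in\Ecal_\lambda$ and
$X\subseteq V_\lambda$, put $kX=\bigcup_{\alpha<\lambda}k(X\cap V_\alpha)$. We use two
standard facts \cite{Laver92,Laver97}.
\begin{itemize}
\item With this operation, $\Ecal_\lambda$ is an irreflexive LDA.
\item Each $k\in\Ecal_\lambda$ is elementary from $(V_\lambda,\in,X_1,\dots,X_n)$ to
$(V_\lambda,\in,kX_1,\dots,kX_n)$, for all $X_1,\dots,X_n\subseteq V_\lambda$.
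\end{itemize}
By the second fact, $X\mapsto kX$ is injective, and $kX\in\Ecal_\lambda$ implies
$X\in\Ecal_\lambda$. For $a\in\Ecal_\lambda$ we write $k\mid a$ if $a=kX$ for some $X$.
We then call $k^{-1}a:=X$ the \emph{pullback} of $a$ by $k$.

\begin{lemma}\label{lem:divide}
Let $k,a,b\in\Ecal_\lambda$. If $k\mid a$ and $k\mid ab$, then $k\mid b$.
\end{lemma}

\begin{proof}
The set $b=\{y:a(y)\in ab\}$ is definable in $(V_\lambda,\in,a,ab)$. If $X$ is the set
defined by the same formula in $(V_\lambda,\in,k^{-1}a,k^{-1}(ab))$, then $kX=b$.
\end{proof}

\section{Solving Equations with Square Roots}\label{sec:solve}

The next lemma is the main step toward Theorem (B).

\begin{lemma}\label{lem:solve}
Let $M$ be an LDA in which every element has a square root. Then for every term $t$ in
$x$, the map $c\mapsto t[c]$ is a surjection $M\to M$.
\end{lemma}

\begin{proof}
For a term $u$, define $\Phi_u\colon M\to M$ by $\Phi_u(c)=u[c]\cdot c$. Left
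multiplication by $u[c]$ is a homomorphism, so
\begin{equation}\label{eq:subst}
(uv)[c]=v[\Phi_u(c)]
\end{equation}
for all terms $u,v$. Taking $vx$ in place of $v$ shows that $\Phi_v\circ\Phi_u$ is the map
defined by the term $u(vx)$. Two uses of left distributivity give
$u(vx)=(uv)(ux)=(uvu)((uv)x)$, and therefore
\[
\Phi_v\circ\Phi_u=\Phi_{uv}\circ\Phi_{uvu}.
\]
So $\Phi_{uv}$ is onto whenever $\Phi_u$ and $\Phi_v$ are. The map $\Phi_x$ is squaring,
which is onto by hypothesis. Hence every $\Phi_u$ is onto. The lemma now follows from
\eqref{eq:subst} by induction on $t$.
\end{proof}

\begin{remark}
If $c=\Phi_t(d)$ and $\ell=t[d]$, then $\ell\ell=t[c]$ and $\ell d=c$. So $t[c]$ has a
square root that left divides $c$. This is the statement that
\cite[Section 5.2]{CHMT} obtains from large cardinals, also by induction on $t$, and it
is what led us to the maps $\Phi_t$.
\end{remark}

\section{Elementary Equivalence of Free LDAs}\label{sec:equiv}

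Our aim is to find elements $b_1,\dots,b_n$ of $\Acal$ that satisfy none of a given
finite list of clashing equations. We first define an invariant $\delta$ of terms, with
values in $F$, that detects clashes. We then choose the $b_i$ so that $\delta(t)$ can be
recovered from the element $t[b_1,\dots,b_n]$.

For a possibly empty sequence $p=(a_1,\dots,a_d)$ of elements of $\Acal$, put
\[
p*x=a_1(a_2(\cdots(a_dx))),\qquad j_p=j_{a_1}\cdots j_{a_d}.
\]
Let $F^+$ be the submonoid of $F$ generated by all the $\kappa_w$. By Lemma
\ref{lem:rep}(d), it contains every $P_m$.

\begin{lemma}\label{lem:free}
For each finite set $Q$ of such sequences there is an $f\in F^+$ such that:
\begin{enumerate}[(a)]
\item if $p,q\in Q$ and $j_p(f)=j_q(f)$, then $p*x=q*x$;
\item the set $\{j_p(f):p\in Q\}$ is a free basis of the subgroup it generates.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_p=j_p(g_1)$, and define $\alpha_p\in F$ by $\alpha_{()}=1$ and
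$\alpha_{(a,q)}=\kappa_aj_a(\alpha_q)$. By Lemma \ref{lem:rep}(a),(b) and induction on the
length $d$ of $p$,
\[
\kappa_{p*x}=\alpha_p\gamma_p\alpha_p^{-1},\qquad
j_p(P_N)=\alpha_p^{-1}P_{N+d}\quad\text{for all large }N.
\]
Write elements of $F$ as words in the basis $P_1,P_2,\dots$. Take $N$ so large that, for
all $p\in Q$, the second formula holds and the words $\alpha_p,\gamma_p$ involve only
$P_1,\dots,P_{N-1}$. Call the remaining letters \emph{high}. Let $f=(P_Ng_1)^3$, so that
\[
j_p(f)=\alpha_p^{-1}\;P_{N+d}\;(\gamma_p\alpha_p^{-1})\;P_{N+d}\;
(\gamma_p\alpha_p^{-1})\;P_{N+d}\;\gamma_p .
\]
This word determines $\alpha_p$ and $\gamma_p$, hence $\kappa_{p*x}$. Lemma
\ref{lem:rep}(c) now gives (a).

For (b), consider a product of factors $j_p(f)^{\pm1}$ in which no two adjacent factors
are inverse to each other. No high letters cancel between adjacent factors of the same
sign. Suppose that two pairs of high letters cancel in $j_p(f)j_q(f)^{-1}$ or in
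$j_p(f)^{-1}j_q(f)$. Then $p$ and $q$ have the same length, one of $\gamma_p=\gamma_q$ and
$\alpha_p=\alpha_q$ holds, and $\gamma_p\alpha_p^{-1}=\gamma_q\alpha_q^{-1}$. This forces
$j_p(f)=j_q(f)$, which was excluded. So the middle high letter of every factor survives,
and a nonempty product is nontrivial.
\end{proof}

For a term $t$ in $x_1,\dots,x_n$, let $\bar t=t[x,\dots,x]\in\Acal$. Given $f\in F$,
define $\delta(t)\in F$ by recursion on terms:
\begin{equation}\label{eq:delta}
\delta(x_i)=f^{-i}j_x(f)^i,\qquad
\delta(uv)=\delta(u)\cdot j_{\bar u}(\delta(v))\cdot j_{\bar u\bar v}(\delta(u))^{-1}.
\end{equation}

\begin{lemma}\label{lem:clash}
Given finitely many clashes $(u,v)$, there is an $f\in F^+$ such that
$\delta(u)\ne\delta(v)$ for all of them.
\end{lemma}

\begin{proof}
Unwinding \eqref{eq:delta} writes $\delta(t)$ as a product of factors $j_q(f)^{\pm1}$,
where the sequences $q$ depend only on $t$ and not on $f$. Let $Q$ consist of the
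sequences that arise from the given terms. Take $f$ from Lemma \ref{lem:free}, and let $H$
be the group generated by $\{j_q(f):q\in Q\}$.

Fix one of the clashes, written as in \eqref{eq:clash}. Put
$p=(\bar t_1,\dots,\bar t_d)$ and $e=p*x=\bar u_0=\bar v_0$. Applying \eqref{eq:delta}
$d$ times gives
\[
\delta(u_0)=A\;j_p(f)^{-i}\,j_{(p,x)}(f)^{i}\;B,\qquad
\delta(v_0)=A\;j_p(f)^{-i'}j_{(p,x)}(f)^{i'}\;B,
\]
with the same $A,B\in H$ in both formulas. Let $\chi\colon H\to\mathbb Z$ be the exponent
sum of the basis element $j_p(f)$. By Lemma \ref{lem:free}(a), $\chi(j_q(f))=0$ whenever
$q\in Q$ and $q*x\ne e$. Since $(p,x)*x=ee\ne e$, we obtain
\[
\chi(\delta(u_0))-\chi(\delta(v_0))=i'-i\ne0 .
\]

The term $u$ is built from $u_0$ by steps $w\mapsto wc$ with $e\le_L\bar w$. By
\eqref{eq:delta}, such a step multiplies $\delta(w)$ by factors $j_q(f)^{\pm1}$ in which
$q$ begins with $\bar w$ or with $\bar w\bar c$. For these sequences $e<_Lq*x$, so $\chi$
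vanishes on the new factors. Hence $\chi(\delta(u))=\chi(\delta(u_0))$, and in the same way
$\chi(\delta(v))=\chi(\delta(v_0))$.
\end{proof}

The elements $b_i$ will be terms in $x$ and a large right power $z=x^{(L)}$. The following
picture motivates them, although the proofs do not use it. View the $g_i$ as loops around
punctures. Once all distant punctures are filled in, $z$ acts trivially and each $b_i$
looks like $x$. The $b_i$ differ in how one distant puncture winds around the nearby ones,
and $\delta$ measures that winding.

Let $\phi_m$ be the endomorphism of $F$ that fixes $g_1,\dots,g_m$ and kills the other
generators. Say that a sequence $h=(h_L)_{L\ge1}$ in $F$ \emph{converges} to $h'\in F$,
written $h\to h'$, if there is an $m_0$ such that
\[
\phi_m(h_L)=h'\qquad\text{whenever }m_0\le m\le L.
\]
Limits respect products and inverses.

Adjoin to $\Acal$ an element $\one$ with $\one a=a$ and $a\one=\one$ for all $a$. Put
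$\kappa_{\one}=1$ and $j_{\one}=\mathrm{id}$. The identities of Lemma \ref{lem:rep}(a)
remain true. For a term $w$ in the two letters $x$ and $z$, let
$\bar w\in\Acal\cup\{\one\}$ be its value at $z=\one$. We write $\kappa_w$ and $j_w$ for
the objects attached to its value at $z=x^{(L)}$. These depend on $L$, which we suppress.

\begin{lemma}\label{lem:limit}
Let $w$ be a term in $x$ and $z$. Then $\kappa_w\to\kappa_{\bar w}$, and $h\to h'$ implies
$j_w(h)\to j_{\bar w}(h')$.
\end{lemma}

\begin{proof}
Let $|w|$ be the number of letters in $w$. Put $\varepsilon(w)=0$ if $\bar w=\one$, and
$\varepsilon(w)=1$ otherwise. It suffices to show that, for $|w|\le m\le L$,
\[
\phi_m(\kappa_w)=\kappa_{\bar w}\qquad\text{and}\qquad
\phi_mj_w=j_{\bar w}\,\phi_{m-\varepsilon(w)} .
\]
This is clear for $w=x$, and it follows from Lemma \ref{lem:rep}(d) for $w=z$.

Let $w=uv$. Then $\varepsilon(w)=\varepsilon(v)$, and the induction hypothesis applies to
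$u$ and $v$ at both $m$ and $m-1$. The first equation follows by applying $\phi_m$ to
$\kappa_w=\kappa_uj_u(\kappa_v)\kappa_u^{-1}$. By Lemma \ref{lem:rep}(b), the second need
only be checked on $\kappa_u$ and on $j_u(F)$. Both sides send $\kappa_u$ to
$\kappa_{\bar u}$, and
\[
\phi_mj_wj_u=\phi_mj_uj_v
=j_{\bar u}j_{\bar v}\,\phi_{m-\varepsilon(u)-\varepsilon(v)}
=j_{\bar w}j_{\bar u}\,\phi_{m-\varepsilon(v)-\varepsilon(u)}
=j_{\bar w}\,\phi_{m-\varepsilon(v)}\,j_u. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:wind}
For each $f\in F^+$ there are a term $y$ in $x$ and $z$ and a sequence $k\to f$ such that
$\bar y=\one$ and $\kappa_y=k\kappa_zk^{-1}$.
\end{lemma}

\begin{proof}
For $f=1$, take $y=z$ and $k=1$. Suppose that $y$ and $k$ work for $f$, and let $c$ be a
term in $x$. Put $y'=(yc)y$. Then $\overline{y'}=\one$, and Lemma \ref{lem:rep}(a) gives
$\kappa_{y'}=\kappa_{yc}\,\kappa_y\,\kappa_{yc}^{-1}$. By Lemma \ref{lem:limit},
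$\kappa_{yc}\to\kappa_c$. So $y'$ and $\kappa_{yc}k$ work for $\kappa_cf$.
\end{proof}

\begin{theorem}\label{thm:discriminate}
For every $n<\omega$ and every finite $X\subseteq\Acal_n$, some homomorphism
$\Acal_n\to\Acal$ is injective on $X$.
\end{theorem}

\begin{proof}
Elements that are comparable under $<_L$ are separated by every homomorphism to $\Acal$,
because $\Acal$ is irreflexive. By Theorem \ref{thm:dehornoy}(b), it remains to separate
finitely many clashes $(u,v)$. Choose $f$ for them by Lemma \ref{lem:clash}. Let $y_i$ and
$k_i\to f^i$ be given by Lemma \ref{lem:wind}, and put
\[
b_i=y_ix\qquad(1\le i\le n).
\]
For a term $t$ in $x_1,\dots,x_n$, write $t'=t[b_1,\dots,b_n]$. Since $\bar b_i=x$, we have
$\overline{t'}=\bar t$.

We claim that for each $t$ there is a sequence $h_t$ with
\begin{equation}\label{eq:conj}
j_{t'}(\kappa_z)=h_t^{-1}\kappa_zh_t\qquad\text{and}\qquad h_t\to\delta(t).
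\end{equation}
The map $j_{b_i}$ fixes $\kappa_{y_i}=k_i\kappa_zk_i^{-1}$, so for $t=x_i$ we can take
$h_{x_i}=k_i^{-1}j_{b_i}(k_i)$. For a product $t=uv$, evaluating
$j_{u'v'}j_{u'}=j_{u'}j_{v'}$ at $\kappa_z$ shows that we can take
\[
h_{uv}=h_u\cdot j_{u'}(h_v)\cdot j_{u'v'}(h_u)^{-1}.
\]
In both cases Lemma \ref{lem:limit} and \eqref{eq:delta} give the required limit.

Now fix $L$ so large that $\phi_L(h_u)=\delta(u)$ and $\phi_L(h_v)=\delta(v)$ for each of
our clashes. Suppose that $u'$ and $v'$ have the same value at $z=x^{(L)}$. By
\eqref{eq:conj}, $h_uh_v^{-1}$ commutes with $\kappa_z=P_Lg_{L+1}P_L^{-1}$. This element is
conjugate to a generator, so $h_uh_v^{-1}$ is a power of it and is killed by $\phi_L$. Thus
$\delta(u)=\delta(v)$, contrary to the choice of $f$. Hence $x_i\mapsto b_i$, evaluated at
$z=x^{(L)}$, is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
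Let $1\le n\le\omega$. Since $\Acal$ embeds into $\Acal_n$, every $\Sigma_1$ sentence true
in $\Acal$ is true in $\Acal_n$. Conversely, suppose that a tuple from $\Acal_n$ satisfies a
quantifier-free formula $\varphi$. The tuple involves only finitely many generators, so we
may assume that $n$ is finite. Apply Theorem \ref{thm:discriminate} to the set of values of
the terms in $\varphi$. The image of the tuple then satisfies $\varphi$ in $\Acal$.

For the second assertion we repeat the argument of \cite{CHMT}. The free generators are
exactly the elements that are not products. So the $\Sigma_2$ sentence ``there are $m+1$
distinct elements that are not products'' holds in $\Acal_n$ and fails in $\Acal_m$.
\end{proof}

\section{The Canonical Extension and Algebras of Embeddings}\label{sec:canonical}

\subsection{Rigid and Square-full Sets}

The following notions come from \cite[Section 5.1]{CHMT}.

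\begin{definition}\label{def:rigid}
A set $S\subseteq\Ecal_\lambda$ is
\begin{enumerate}[(1)]
\item \emph{rigid} if the relation $\mid$ is a strict linear order on $S$;
\item \emph{square-confluent} if any two members of $S$ have a common right power in $S$;
\item \emph{square-full} if, whenever $k\in S$ and $kk\notin S$, the embedding $k$ is a
right power of every other member of $S$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:rigid}
If $S\subseteq\Ecal_\lambda$ is nonempty, countable, rigid, square-confluent and
square-full, then $S$ lies in a countable locally monogenerated subalgebra of
$\Ecal_\lambda$.
\end{prop}

\begin{proof}
Order $S$ by $\mid$, and note that $k\mid kk$. Call a finite nonempty $T\subseteq S$
\emph{closed} if it contains the square of each of its elements other than the greatest.
Singletons are closed. Deleting the least element of a larger closed set leaves a closed
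set.

Every finite nonempty $X\subseteq S$ lies in a closed set. Indeed, by square-confluence and
induction, the members of $X$ have a common right power $j\in S$. Let $T$ consist of the
right powers of members of $X$, up to and including $j$. If $k\in T\cap S$ and $k\ne j$,
then $k<_Lj$. So $k$ is not a right power of $j$, and square-fullness gives $kk\in S$. Thus
$T\subseteq S$, and $T$ is closed.

For closed $T$, define the natural pullback $\ell_T$ as in \cite{CHMT}:
\[
\ell_{\{k\}}=k,\qquad
\ell_T=k^{-1}\ell_{T\setminus\{k\}}\quad\text{if }|T|>1\text{ and }k=\min T .
\]
By induction and Lemma \ref{lem:divide}, $\ell_T$ exists and is divisible by every embedding
that divides all members of $T$.

We claim that if $U\subseteq T$ are closed, then $\ell_U\in\gen{\ell_T}$. Taking $U$ to be a
singleton, this includes the statement $T\subseteq\gen{\ell_T}$. We use induction on $|T|$,
the case $|T|=1$ being trivial. Let $k=\min T$ and $T'=T\setminus\{k\}$. Since
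$\ell_{T'}=k\ell_T$, we have
\[
\gen{\ell_{T'}}=k\gen{\ell_T}.
\]
By the induction hypothesis, $kk\in T'\subseteq k\gen{\ell_T}$. Cancelling $k$ gives
$k\in\gen{\ell_T}$, which settles the case $U=\{k\}$. Otherwise $U'=U\setminus\{k\}$ is a
closed subset of $T'$, so $\ell_{U'}\in k\gen{\ell_T}$. Then both $\ell_{U'}$ and
$k^{-1}\ell_{U'}$ lie in $\gen{\ell_T}$, and $\ell_U$ is one of these two. This proves the
claim.

Write $S$ as the union of closed sets $T_0\subseteq T_1\subseteq\cdots$. By the claim, the
algebras $\gen{\ell_{T_n}}$ form an increasing chain whose union contains $S$.
\end{proof}

The next fact is deduced in \cite{CHMT} from the Laver--Steel theorem. It also has a short
algebraic proof.

\begin{prop}\label{prop:nonembed}
If $S\subseteq\Ecal_\lambda$ is rigid and contains infinitely many square roots of one
embedding, then $\gen S$ does not embed into $\Acal$.
\end{prop}

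\begin{proof}
For $w\in\Acal$, the element $\kappa_w$ is conjugate to some generator $g_{\nu(w)}$.
Likewise $j_w(g_i)$ is conjugate to some $g_{\theta_w(i)}$. The map $\theta_w$ omits the
value $\nu(w)$, and $\theta_w(i)=i+1$ for all large $i$. By Lemma \ref{lem:rep}(a),
\[
\nu(ab)=\theta_a(\nu(b))\qquad\text{and}\qquad\theta_{aa}(\nu(a))=\nu(a).
\]
It follows that $ab=aab$ implies $\nu(a)\ne\nu(b)$, since otherwise
$\theta_a(\nu(a))=\theta_{aa}(\nu(a))=\nu(a)$.

In $\Ecal_\lambda$, the relation $k\mid\ell$ implies $k\ell=kk\ell$. So an embedding of
$\gen S$ into $\Acal$ would give infinitely many square roots $a$ of a single $w\in\Acal$,
with pairwise distinct values $\nu(a)$. Each of these values is a fixed point of $\theta_w$,
but $\theta_w$ has only finitely many fixed points.
\end{proof}

\begin{remark}
Under the hypothesis of \cite{CHMT}, there are sets to which both propositions apply. The
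argument is Laver's \cite{Laver97}. Suppose that $j\in\Ecal_\lambda$ extends to an
elementary embedding of $V_{\lambda+1}$, and let $k_0,\dots,k_{n-1}\in\Ecal_\lambda$. Then
$jj$ has a square root dividing $jk_0,\dots,jk_{n-1}$, namely $j$. By elementarity, $j$ has a
square root $k_n$ dividing $k_0,\dots,k_{n-1}$. Repeating this produces a suitable set
$S=\{j,k_0,k_1,\dots\}$.
\end{remark}

\subsection{Universality and Homogeneity of $\Ccal_1$}\label{sec:C1}

Any direct limit of an $\omega$-sequence of copies of $\Acal$ is countable and locally
monogenerated. It is also irreflexive, because an equation $a=ac_1\cdots c_k$ would hold at
some finite stage. In particular, $\Ccal_1$ has these three properties. It is generated by
elements $r_0,r_1,\dots$ with $r_{n+1}r_{n+1}=r_n$. Since $a(bb)=(ab)(ab)$, the squares form
a subalgebra, and this subalgebra contains every $r_n$. So every element of $\Ccal_1$ has a
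square root.

\begin{theorem}\label{thm:backforth}
Let $M$ be a countable, irreflexive, locally monogenerated LDA, and let $a\in M$ and
$b\in\Ccal_1$. Then some embedding $M\to\Ccal_1$ sends $a$ to $b$. If every element of $M$
has a square root, then some isomorphism $M\to\Ccal_1$ sends $a$ to $b$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dehornoy}(a), for all $c\in M$ and $d\in\Ccal_1$ there is an isomorphism
$\iota_{c,d}\colon\gen c\to\gen d$ with $c\mapsto d$. Given $e\in M$, choose $c'$ with
$c,e\in\gen{c'}$, and write $c=t[c']$. By Lemma \ref{lem:solve}, $d=t[d']$ for some
$d'\in\Ccal_1$. Then $\iota_{c',d'}$ extends $\iota_{c,d}$ and is defined at $e$. Starting
from $\iota_{a,b}$ and running through an enumeration of $M$, we obtain an embedding.

If every element of $M$ has a square root, the same step can be carried out with $M$ and
$\Ccal_1$ exchanged. Alternating the two steps gives an isomorphism.
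\end{proof}

\begin{corollary}
Up to isomorphism, $\Ccal_1$ is the only nonempty countable, irreflexive, locally
monogenerated LDA in which every element has a square root.
\end{corollary}

\begin{proof}[Proof of Theorem (B)]
Part (1) is a case of the first assertion of Theorem \ref{thm:backforth}.

Taking $M=\Ccal_1$ in the second assertion shows that the automorphism group is transitive.
To finish (2) we argue as in \cite{CHMT}. Let $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ have
the same type, and write $a_i=t_i[c]$ with a single $c$. Then there is a $d$ with
$b_i=t_i[d]$ for all $i$. An automorphism sending $c$ to $d$ sends each $a_i$ to $b_i$.

For (3), let $h$ be an endomorphism of $\Ccal_1$. Any finite tuple lies in some $\gen c$, and
on $\gen c$ the map $h$ agrees with an automorphism sending $c$ to $h(c)$. So $h$ preserves
the type of the tuple.

For (4), the subalgebra given by Proposition \ref{prop:rigid} is irreflexive, since
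$\Ecal_\lambda$ is. It therefore embeds into $\Ccal_1$ by Theorem \ref{thm:backforth}. The
last assertion is Proposition \ref{prop:nonembed}.
\end{proof}

\section{Open Questions}\label{sec:open}

By Theorem \ref{thm:discriminate} and compactness, $\Acal_2$ embeds into a countable
elementary extension of $\Ccal_1$. Left multiplications remain elementary there, because
this property is expressed by a set of first-order sentences. Compactness gives no concrete
description of the extension, so it does not settle the following question from
\cite{CHMT}.

\begin{question}
Does $\Acal_2$ embed into a simply definable LDA whose left multiplications are all
elementary?
\end{question}

The proof of homogeneity uses only the existential type of a tuple. We do not know whether
its quantifier-free type is enough.

\begin{question}
Does every isomorphism between finitely generated subalgebras of $\Ccal_1$ extend to an
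automorphism?
\end{question}

\end{document}
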